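\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\p}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wh}{\widehat}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A fluid-particle model with large oscillations]
{Global strong solutions with large oscillations to a compressible
fluid-particle interaction model with density-dependent friction force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier--Stokes--Vlasov--Fokker--Planck system in
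$\R^3$ with a friction force proportional to the fluid density. We prove
that $H^2$ data generate a unique global strong solution, uniformly bounded
in $H^2$, as soon as their relative entropy is small. The threshold depends
only on upper and lower bounds for the density, the $L^2$-norm of the
kinetic perturbation, and the $\dot H^\beta$-norm of the velocity for some
$\beta>1/2$. All of these may be large. We obtain the optimal decay rates of
the solution and of its first and second derivatives, and the optimal
$L^p$-rates for all $2\le p\le\infty$. For integrable data, the $L^2$-rates
are attained if and only if the conserved quantities do not all vanish. The
same estimates give global weak solutions for discontinuous densities and
kinetic data in $L^2$. The main tool is an averaging lemma which gains more
than half a derivative although the friction coefficient is only measurable.
\end{abstract}
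\maketitle

\section{Introduction}

\subsection{Fluid-particle models}
A cloud of small particles carried by a viscous gas can be described by a
distribution function $F(t,x,v)\ge0$, together with the density $n(t,x)$ and
the velocity $u(t,x)$ of the gas. When the friction force is $n(u-v)$ and the
particles undergo Brownian motion, one arrives at
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla F+n\dv_v[(u-v)F-\nabla_vF]=0,\\
&\partial_tn+\dv(nu)=0,\\
&\partial_t(nu)+\dv(nu\otimes u)+\nabla P(n)-\mu\Delta u
 =n\int_{\R^3}(v-u)F\,dv .
\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, $\mu>0$, and $P\in C^\infty(0,\infty)$ satisfies $P'>0$.
We work around the equilibrium $(M,1,0)$, where
$M=(2\pi)^{-3/2}e^{-|v|^2/2}$.

Li, Mu and Wang \cite{LMW} solved \eqref{model} globally for small
perturbations in $H^4$. Li, Ni and Wu \cite{LNWu} did so for small
perturbations in $H^2_{x,v}$. For integrable data they found the $L^2$-rates
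$t^{-3/4}$ for the solution and $t^{-5/4}$ for its gradient. They reached only
$t^{-5/4}$ for the second derivatives and for the $L^p$-norms with $p>6$, and
they identified the factor $n$ in the Fokker--Planck term as the obstruction
at second order.

This paper has two aims. The first is to replace the smallness of a Sobolev
norm by the smallness of the physical entropy. The second is to determine the
exact decay rates.

\subsection{Brief review of related results}
For \eqref{model}, Li, Ni and Wang \cite{LNWa} recently obtained estimates
uniform in $\mu$, and the inviscid limit, for small data in $H^3_{x,v}$. Their
decay theorem allows data in $L^q$ with $1\le q<6/5$, and it gives an extra
factor $t^{-1/2}$ for the relative velocity and the microscopic part. It
again gives the second derivatives only the rate of the first, and the
$L^\infty$-norm only the rate of the $L^6$-norm. Large data have been treated
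in one space dimension \cite{LS1}.

More is known for the friction force $u-v$. Mellet and Vasseur \cite{MV}
constructed weak solutions, and Chae, Kang and Lee \cite{CKL} constructed
classical solutions near equilibrium. Li and Shou \cite{LS2} proved global
well-posedness for small data in critical Besov spaces, and optimal upper
bounds for the decay under a stronger smallness condition. In three
dimensions their existence theorem requires $n_0-1$ to be small in
$\dot B^{1/2}_{2,1}\cap\dot B^{3/2}_{2,1}$, hence in $L^\infty$, and the
kinetic perturbation to be small in $\dot B^{1/2}_{2,1}L^2_v$. As far as we
know, all previous global strong solutions of either model in three
dimensions have a density that is uniformly close to a constant or to a
prescribed background.

For the Navier--Stokes equations alone, solutions of small energy go back to
Hoff \cite{H95,H02}. Huang, Li and Xin \cite{HLX} obtained classical solutions
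with small energy, large oscillations and vacuum. Their higher-order bounds
depend on time. He, Huang and Wang \cite{HHW} derived time-independent bounds
and decay for large solutions, assuming that the density stays bounded in a
H\"older space.

\subsection{Main results and the strategies in the proofs}
Set $\psi=\sqrt M$, $F=M+\psi f$, $n=1+\rho$, $\p=P(n)-P(1)$ and
$D_t=\partial_t+u\cdot\nabla$. Let $A=\nabla_v+v/2$ and $A^*=-\nabla_v+v/2$,
and define
\[
a=\int\psi f\,dv,\qquad b=\int v\psi f\,dv,\qquad
J=Af-u(\psi+f),\qquad w=\int\psi J\,dv=b-u-au .
\]
Since $\nabla_vF+(v-u)F=\psi J$, the Cauchy problem for $U=(f,\rho,u)$ reads
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla f+nA^*\cdot J=0,\\
&D_t\rho+n\dv u=0,\\
&nD_tu+\nabla\p-\mu\Delta u=nw,
\end{aligned}\right.
\qquad U|_{t=0}=U_0=(f_0,\rho_0,u_0).
\end{equation}
We write $\|\cdot\|$ for $L^2$-norms, and
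\[
\mathcal H^2=L^2_v(H^2_x)\times H^2\times H^2,\qquad
\mathcal Z_q=L^2_v(L^q_x)\times L^q\times L^q .
\]
A \emph{strong solution} on $[0,T]$ is a solution
$U\in C([0,T];\mathcal H^2)$ with $\inf n>0$, $u\in L^2(0,T;H^3)$ and
$Af\in L^2(0,T;L^2_v(H^2_x))$. The relative entropy is
\[
\mathsf E(U)=\int\Big(\frac n2|u|^2+\Pi(n)\Big)dx
+\iint\Big(F\log\frac FM-F+M\Big)dxdv,\qquad
\Pi(n)=n\int_1^n\frac{P(s)-P(1)}{s^2}ds .
\]
Given $K\ge1$ and $\beta\in(\frac12,1]$, we consider data such that
\begin{equation}\label{hyp}
F_0\ge0,\qquad K^{-1}\le n_0\le K,\qquad \|f_0\|+\|u_0\|_{\dot H^\beta}\le K .
\end{equation}

\begin{thm}\label{T1}
For every $K\ge1$ and $\beta\in(\frac12,1]$ there is
$\eps_0=\eps_0(K,\beta,\mu,P)>0$ with the following property. If
$U_0\in\mathcal H^2$ satisfies \eqref{hyp} and $\mathsf E(U_0)\le\eps_0$, then
\eqref{sys} has a unique global strong solution. It satisfies $F\ge0$,
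$(2K)^{-1}\le n\le2K$ and
\begin{equation}\label{unif}
\sup_{t\ge0}\|U(t)\|_{\mathcal H^2}^2+\int_0^\infty\mathcal D\,dt\le C_0,\qquad
\mathcal D:=\|J\|_{L^2_v(H^2_x)}^2+\|\nabla f\|_{L^2_v(H^1_x)}^2
+\|\nabla\rho\|_{H^1}^2+\|\nabla u\|_{H^2}^2,
\end{equation}
where $C_0$ depends only on $K,\beta,\mu,P$ and $\|U_0\|_{\mathcal H^2}$.
\end{thm}

\begin{thm}\label{T2}
Let $U$ be the solution of Theorem \ref{T1} and let $l\in\{0,1,2\}$. The
following holds, with constants depending on the data.
\begin{enumerate}
\item[(i)] Without any further assumption, $t^{l/2}\|\nabla^lU(t)\|\to0$ as
$t\to\infty$.
\item[(ii)] Let $0<\sigma\le\frac32$ and assume that
$\sup_{0<r\le1}r^{-2\sigma}\int_{|k|\le r}|\wh U_0|^2dk<\infty$. This holds
with $\sigma=3(\frac1q-\frac12)$ if $U_0\in\mathcal Z_q$ and $1\le q<2$. Then,
for $2\le p\le\infty$,
\begin{gather*}
\|\nabla^lU(t)\|\le C(1+t)^{-\frac{\sigma+l}2},\qquad
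\|U(t)\|_{\mathcal Z_p}\le C(1+t)^{-\frac\sigma2-\frac32(\frac12-\frac1p)},\\
\|(b-u)(t)\|+\|(f-a\psi-b\cdot v\psi)(t)\|\le C(1+t)^{-\frac{\sigma+1}2}.
\end{gather*}
\item[(iii)] Let $U_0\in\mathcal Z_1$ and
$Q_0=\int(a_0,\rho_0,b_0+n_0u_0)\,dx\in\R^5$. If $Q_0\ne0$, then
\[
c\,t^{-\frac34-\frac l2}\le\|\nabla^lU(t)\|\le C\,t^{-\frac34-\frac l2}
\quad\text{for large }t .
\]
If $Q_0=0$, then $t^{\frac34+\frac l2}\|\nabla^lU(t)\|\to0$. If
$\int(a_0-\rho_0)\,dx\ne0$, then
$\|U(t)\|_{\mathcal Z_p}\ge c\,t^{-\frac32(1-\frac1p)}$ for large $t$ and all
$2\le p\le\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Let $U_0\in\mathcal Z_2$ satisfy \eqref{hyp} and $\mathsf E(U_0)<\eps_0$. Then
\eqref{model} has a global solution in the sense of distributions with these
data, such that $F\ge0$, $(2K)^{-1}\le n\le2K$,
$U\in L^\infty(0,\infty;\mathcal Z_2)$ and $\nabla u,J\in L^2(0,\infty;L^2)$.
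\end{thm}

\begin{rem}
Data that are small in $\mathcal H^2$ satisfy the assumptions with $K=2$,
because $\mathsf E(U_0)\le C\|U_0\|^2$. Thus the data of \cite{LMW,LNWu} are
covered. Velocity derivatives of $f_0$ are not assumed here, and we do not
study their propagation. For integrable data, Theorem \ref{T2} improves the
rate $t^{-5/4}$ of \cite{LNWu,LNWa} to $t^{-7/4}$ for $\nabla^2U$ and to
$t^{-3/2}$ in $L^\infty$, and shows that neither can be improved again.
\end{rem}

\begin{rem}
Take any $\rho_*,u_*,a_*\in C_c^\infty$ with $\rho_*>-1$ and $a_*\ge0$, and put
\[
\rho_0=\rho_*(x/\lambda),\qquad u_0=\lambda^{\beta-\frac32}u_*(x/\lambda),\qquad
f_0=\lambda^{-\frac32}a_*(x/\lambda)\psi .
\]
Then \eqref{hyp} holds with $K$ independent of $\lambda$, and
$\mathsf E(U_0)=O(\lambda^{2\beta}+\lambda^{3/2}|\log\lambda|)$ as
$\lambda\to0$. Theorem \ref{T1} therefore applies for small $\lambda$. The
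oscillation of $n_0$ and the norm $\|f_0\|$ are arbitrary, while
$\|u_0\|_{L^\infty}$, $\|a_0\|_{L^\infty}$ and
$\|f_0\|_{\dot B^{1/2}_{2,1}L^2_v}$ tend to infinity. Such data are not small
in any of the norms used in \cite{LMW,LNWu,LNWa,LS2}.
\end{rem}

\begin{rem}
We do not reach the endpoint $\beta=1/2$, we do not allow vacuum, and we do
not claim uniqueness in Theorem \ref{T3}.
\end{rem}

We now describe the proofs. As in Hoff's theory, the density is controlled by
the $L^1_tL^\infty_x$-norm of the effective flux. The usual way to bound this
norm is to apply $D_t$ to the momentum equation. Here that produces $n$ times
the divergence of the particle stress, which cannot be estimated when $n$ and
$f$ are rough. We divide the equation by $n$ instead. Because the friction is
proportional to $n$, the source becomes the velocity moment $w$, and it is
enough to have $w\in L^1_tH^s_x$ for some $s>1/2$. The energy estimate and
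velocity averaging give exactly $s=1/2$. Lemma \ref{avg} crosses this
threshold. It uses Meyers' perturbation argument \cite{Me} in a scale of
Sobolev spaces in $v$, on which multiplication by $n(t,x)$ is harmless.

The next difficulty is to bound higher norms uniformly in time. We estimate
the Dini norm of $\log n$ along the flow, as Koch \cite{Ko} did for the
vorticity of a perfect fluid. Together with the damping due to the pressure,
this gives a \emph{linear} Volterra inequality for $\|\nabla u\|_{L^\infty}$
with a small kernel.

For the decay, we keep the whole Fokker--Planck nonlinearity in the form
$A^*\cdot N$ and pair it with the dissipation. The errors at second order then
have coefficients that are integrable in time, so Schonbek's Fourier
splitting \cite{Sc} applies without loss. The lower bounds follow directly
from the conservation laws.

Section 2 contains the notation and the averaging lemma. Theorems \ref{T1},
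\ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. Local existence is
treated in the Appendix.

\section{Preliminaries}

\subsection{Notations}
We write $\nabla=\nabla_x$, and $\langle\cdot,\cdot\rangle$, $|\cdot|_v$ for
the inner product and norm of $L^2_v$. For functions of $(x,v)$, $\|\cdot\|_p$
and $\|\cdot\|_{H^s}$ are the norms of $L^p_x(L^2_v)$ and $L^2_v(H^s_x)$. The
Fourier transform in $x$ is $\wh g(k)=\int e^{-ik\cdot x}g\,dx$, and
$|\wh U|^2=|\wh f|_v^2+|\wh\rho|^2+|\wh u|^2$. We omit the factors of $2\pi$
in Plancherel's identity.

In Sections 3 and 5, the positive constants $c,C,\theta$ depend only on
$K,\beta,\mu,P$ and on exponents fixed in terms of these. The constant $C_0$
may also depend on $\|U_0\|_{\mathcal H^2}$. None of them depends on time.

We use the Gagliardo--Nirenberg inequalities freely, in particular
\begin{gather}
\|g\|_p\le C\|g\|^{1-\vartheta}\|\nabla g\|^{\vartheta}\quad
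\big(\vartheta=\tfrac32-\tfrac3p,\ 2\le p\le6\big),\qquad
\|g\|_\infty\le C\|\nabla g\|^{\frac12}\|\nabla^2g\|^{\frac12},\label{GN}\\
\|\nabla^2(gh)\|\le C\big(\|\nabla g\|_{H^1}\|\nabla^2h\|
+\|\nabla^2g\|\,\|\nabla h\|_{H^1}\big).\label{prod}
\end{gather}
They extend to functions with values in $L^2_v$, by H\"older's and Minkowski's
inequalities.

\subsection{Fokker-Planck operator}
The operator $A^*\cdot A=-\Delta_v+|v|^2/4-3/2$ has kernel $\R\psi$ and
spectral gap $1$. Hence
\begin{equation}\label{gap}
|Ag|_v^2=|\nabla_vg|_v^2+\tfrac14|vg|_v^2-\tfrac32|g|_v^2,\qquad
|g-\langle g,\psi\rangle\psi|_v\le|Ag|_v .
\end{equation}
Let $f^\perp=f-a\psi-b\cdot v\psi$,
$\Gamma=\langle(v\otimes v-I)\psi,f\rangle$ and $J_0=Af-u\psi=J+uf$. The sum
$J_0=Af^\perp+(b-u)\psi$ is orthogonal in $L^2_v$, so
\begin{equation}\label{micro}
|b-u|+|f^\perp|_v+|\Gamma|\le C|J_0|_v,\qquad |b|+|\Gamma|\le C|Af|_v .
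\end{equation}
Testing the kinetic equation with $\psi$ and $v\psi$ gives
\begin{equation}\label{mom}
\partial_ta+\dv b=0,\qquad \partial_tb+\nabla a+\dv\Gamma=-nw .
\end{equation}

\subsection{An averaging lemma}
Fix $0<T_*\le1$. In this subsection the hat denotes the Fourier transform
$(x,v)\mapsto(k,\eta)$, and $\HH^\delta=L^2((0,T_*)\times\R^3_x;H^\delta_v)$
has the norm $\|(1+|\eta|^2)^{\delta/2}\,\wh\cdot\,\|$.

\begin{lem}\label{avg}
Let $n=n(t,x)$ be measurable with $0<\underline n\le n\le\bar n$. Let
$0<\delta_0\le1$, $1\le r<2$ and $e\in H^1(\R^3_v)$. There are $s>1/2$ and $C$,
depending only on $\underline n,\bar n,\delta_0,r,e$, such that every solution
$\varphi\in C([0,T_*];L^2)\cap\HH^1$ of
\[
\partial_t\varphi+v\cdot\nabla\varphi-n\Delta_v\varphi=\dv_vS+h
\]
satisfies
\[
\|\langle\varphi,e\rangle\|_{L^r(0,T_*;H^s)}\le CN,\qquad
N:=\sup_t\|\varphi\|+\|\varphi\|_{\HH^1}+\|S\|_{\HH^{\delta_0}}+\|h\|_{\HH^0}.
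\]
\end{lem}

Step 1 below is an averaging estimate in the line of \cite{GLPS}, proved by a
multiplier as in \cite{JLT}. The bound \eqref{bou} is due to Bouchut
\cite{Bo}, and we include its short proof. A related gain of integrability for
$\nabla_v\varphi$ is proved in \cite{GIMV}.

\begin{proof}
\emph{Step 1: half a derivative.} Suppose that
$\varphi\in C([0,T_*];L^2)\cap\HH^1$ solves
$\partial_t\varphi+v\cdot\nabla\varphi=\dv_vS'+h$ with $S',h\in\HH^0$. Then
\[
(\partial_t-k\cdot\nabla_\eta)|\wh\varphi|^2
=2\operatorname{Re}\big[(i\eta\cdot\wh{S'}+\wh h)\overline{\wh\varphi}\big]\in L^1 .
\]
Multiply by the bounded function $\Theta=\arctan(\eta\cdot k/|k|)$ and
integrate, first over bounded sets of $k$. Since
$k\cdot\nabla_\eta\Theta\ge|k|/(1+|\eta|^2)$, this bounds
$\int|k|(1+|\eta|^2)^{-1}|\wh\varphi|^2$. By the Cauchy--Schwarz inequality in
$\eta$,
\begin{equation}\label{half}
\|\langle\varphi,e\rangle\|_{L^2H^{1/2}}\le
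C\big(\sup_t\|\varphi\|+\|\varphi\|_{\HH^1}+\|S'\|_{\HH^0}+\|h\|_{\HH^0}\big).
\end{equation}

\emph{Step 2: constant coefficients.} Let $\mathcal Gh$ solve
$(\partial_t+v\cdot\nabla-\bar n\Delta_v)\mathcal Gh=h$ with zero initial
value. Integration along characteristics gives uniqueness and the formula
\[
\wh{\mathcal Gh}(t,k,\eta)=\int_0^te^{-\bar nq}\,\wh h(t-\tau,k,\eta+\tau k)\,d\tau,
\qquad q=\int_0^\tau|\eta+\tau'k|^2d\tau' .
\]
We have $q\ge c(\tau|\eta|^2+\tau|\eta+\tau k|^2+\tau^3|k|^2)$. Thus the kernel
$L(\tau,\eta)=(|\eta|^2+|k|^{2/3})e^{-\bar nq}$ satisfies
$\int_0^\infty[L(\tau,\eta)+L(\tau,\eta-\tau k)]\,d\tau\le C$, uniformly in
$k$ and $\eta$. Schur's test and $T_*\le1$ give
\begin{equation}\label{bou}
\|(1+|\eta|^2+|k|^{2/3})\wh{\mathcal Gh}\|\le C\|h\|_{\HH^0}.
\end{equation}
The energy identity gives
\[
\bar n\|\nabla_v\mathcal G\dv_vS\|_{\HH^0}\le\|S\|_{\HH^0},\qquad
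\sup_t\|\mathcal G\dv_vS\|\le C\|S\|_{\HH^0}.
\]
Hence $\mathcal K=\bar n\nabla_v\mathcal G\dv_v$ has norm at most $1$ on
$\HH^0$. By \eqref{bou} it has norm at most some $C_1\ge1$ on $\HH^1$. The map
$S\mapsto\langle\mathcal G\dv_vS,e\rangle$ sends $\HH^0$ to $L^2H^{1/2}$ by
\eqref{half}, and $\HH^1$ to $L^2H^{2/3}$ by \eqref{bou}. Complex
interpolation yields, for $0\le\delta\le1$,
\begin{equation}\label{interp}
\|\mathcal K\|_{\HH^\delta\to\HH^\delta}\le C_1^\delta,\qquad
\|\langle\mathcal G\dv_vS,e\rangle\|_{L^2H^{1/2+\delta/6}}\le C\|S\|_{\HH^\delta}.
\end{equation}

\emph{Step 3: perturbation.} Put $g=t\nabla_v\varphi$. Then
\begin{equation}\label{rep}
t\varphi=\mathcal G\dv_v\big((n-\bar n)g+tS\big)+\mathcal G(th+\varphi).
\end{equation}
Therefore $g=\mathcal K((n/\bar n-1)g)+g_0$, where
$g_0=\bar n^{-1}\mathcal K(tS)+\nabla_v\mathcal G(th+\varphi)$ satisfies
$\|g_0\|_{\HH^{\delta_0}}\le CN$. Since $n$ does not depend on $v$,
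multiplication by $n/\bar n-1$ has norm at most $1-\underline n/\bar n$ on
every $\HH^\delta$. Choose $\delta\in(0,\delta_0]$ with
$C_1^\delta(1-\underline n/\bar n)<1$. The equation for $g$ is then a
contraction on both $\HH^0$ and $\HH^\delta$, so $\|g\|_{\HH^\delta}\le CN$.
Now \eqref{rep}, \eqref{interp} and \eqref{bou} give
\[
\|t\langle\varphi,e\rangle\|_{L^2H^{1/2+\delta/6}}\le CN .
\]
Interpolating with \eqref{half} for $S'=n\nabla_v\varphi+S$, we get
$\|t^\kappa\langle\varphi,e\rangle\|_{L^2H^{1/2+\kappa\delta/6}}\le CN$ for
$0<\kappa<1$. Take $\kappa<1/r-1/2$ and apply H\"older's inequality in time.
\end{proof}

\section{Global existence of strong solutions}

Let $U$ be a strong solution on $[0,T]$ with $F\ge0$. Suppose that its data
satisfy \eqref{hyp} and $\mathsf E(U_0)\le\eps\le1$. Put
$m(t)=\|u\|_\infty+\|\nabla u\|_3$ and assume that
\begin{equation}\label{boot}
(2K)^{-1}\le n\le2K\quad\text{on }[0,T]\times\R^3,\qquad\int_0^Tm^2\,dt\le1 .
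\end{equation}
We write $I_i=[i,i+1]\cap[0,T]$ for integers $0\le i<T$. The energy identities
below that involve the highest derivatives are justified by mollifying in $x$
and using Friedrichs' commutator lemma.

\subsection{A priori estimates of lower order}

\begin{lem}\label{Len}
We have
\begin{equation}\label{en}
\sup_{[0,T]}\|(\rho,u)\|^2+\int_0^T\|\nabla u\|^2\le C\eps,\qquad
\sup_{[0,T]}\|f\|^2+\int_0^T\big(\|J_0\|^2+\|J\|^2\big)\le C .
\end{equation}
\end{lem}

\begin{proof}
The fluid equations give
\begin{equation}\label{fl}
\ddt\int\Big(\frac n2|u|^2+\Pi(n)\Big)+\mu\|\nabla u\|^2=\iint nJ\cdot u\psi .
\end{equation}
Let $h=F/M$ and $X=\nabla_vh-uh$, so that $J=\psi X$. For $\delta>0$ put
$\Phi_\delta(h)=(h+\delta)\log\frac{h+\delta}{1+\delta}-h+1$. Then
$0\le\Phi_\delta\le(h-1)^2$ and $\Phi_\delta''=(h+\delta)^{-1}$. Test the
kinetic equation with $\psi\Phi_\delta'(h)$ and add \eqref{fl}:
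\[
\ddt\Big[\int\Big(\frac n2|u|^2+\Pi\Big)+\iint M\Phi_\delta(h)\Big]
+\mu\|\nabla u\|^2=-\iint nM\,\frac{X\cdot(X-\delta u)}{h+\delta}
\le\frac\delta4\int n|u|^2 .
\]
Letting $\delta\to0$ gives
$\mathsf E(U(t))+\mu\int_0^t\|\nabla u\|^2\le\eps$. Since
$c\rho^2\le\Pi(n)\le C\rho^2$, the first bound follows.

Testing with $f$ instead, and using $J=J_0-uf$, we obtain
\[
\ddt\Big[\int\Big(\frac n2|u|^2+\Pi\Big)+\frac12\|f\|^2\Big]
\le-\iint nJ\cdot J_0\le-c\|J_0\|^2+Cm^2\|f\|^2 .
\]
Gronwall's inequality and \eqref{boot} give the second bound.
\end{proof}

We remove the pressure by means of the effective velocity, as in
\cite{H02,Ha,SWZ}. Set
\[
\xi=\mu^{-1}\nabla\Delta^{-1}\p,\qquad \tu=u-\xi,\qquad
G=\mu\dv\tu=\mu\dv u-\p,\qquad z=D_tu-w .
\]
Then $nz=\mu\Delta\tu$ and
\begin{equation}\label{eff}
D_t\tu-\mu n^{-1}\Delta\tu=W:=w-D_t\xi .
\end{equation}
The Calder\'on--Zygmund and Sobolev inequalities give, for $2\le r\le6$,
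\begin{equation}\label{CZ}
\|\nabla\xi\|_r\le C\|\rho\|_r\le C,\qquad
\|\nabla^2\tu\|_r\le C\|z\|_r,\qquad\|\nabla\tu\|_6\le C\|z\| .
\end{equation}
We also have
\begin{equation}\label{Dxi}
\|D_t\xi\|\le C(1+m+\|\nabla u\|),\qquad\|\nabla D_t\xi\|\le C(m+\|\nabla u\|).
\end{equation}
Indeed, $\partial_t\p=-\dv(\p u)+\kappa\dv u$ with
$\kappa=\p-nP'(n)=-P'(1)+O(|\rho|)$. As $\nabla\Delta^{-1}$ maps $L^{6/5}$ to
$L^2$,
\[
\|D_t\xi\|\le C\big(\|u\|_\infty\|\rho\|+\|u\|+\|\rho\|_3\|\nabla u\|\big).
\]
For the second bound, recall that $\xi$ is a gradient with $\dv\xi=\p/\mu$.
So the divergence and the curl of $D_t\xi$ are bounded pointwise by
$C|D_t\p|+C|\nabla u||\nabla\xi|$. Here $|D_t\p|\le C|\nabla u|$ and
$\||\nabla u||\nabla\xi|\|\le\|\nabla u\|_3\|\nabla\xi\|_6\le Cm$.

\begin{lem}\label{LH}
For $0\le t_1\le T$,
\[
\sup_{[t_1,T]}\|\nabla u\|^2+\int_{t_1}^T\big(\|z\|^2+\|\nabla u\|_6^2\big)
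\le C\big(1+\|\nabla u(t_1)\|^2\big).
\]
\end{lem}

\begin{proof}
Since $\partial_t\tu=z+w-u\cdot\nabla u-\partial_t\xi$,
\[
\frac\mu2\ddt\|\nabla\tu\|^2+\int n|z|^2
=\int nz\cdot(u\cdot\nabla u-w)-\frac1\mu\int G\,\partial_t\p .
\]
Let $B(n)=n\int_1^n\kappa(s)\p(s)s^{-2}ds$. Then $nB'-B=\kappa\p$ and
$|B|\le C\rho^2$, and
\[
\int G\,\partial_t\p=\int\p u\cdot\nabla G+\mu\int\kappa(\dv u)^2+\ddt\int B(n).
\]
The first integral on the right is at most
$\|\p\|_3\|u\|_6\|\nabla G\|\le C\|\nabla u\|\|z\|$ in absolute value. Hence
\[
\ddt\Big(\frac\mu2\|\nabla\tu\|^2+\frac1\mu\int B(n)\Big)+c\|z\|^2
\le C\big(\|J\|^2+\|\nabla u\|^2+m^2\|\nabla u\|^2\big).
\]
By \eqref{en}, \eqref{CZ} and Gronwall's inequality, this bounds $\nabla u$
and $z$ as claimed. Next,
\[
\ddt\int\rho^6=-\frac1\mu\int(1+5n)\rho^5(\p+G).
\]
Since $\rho\p\ge c\rho^2$, we get
$\ddt\|\rho\|_6^2+c\|\rho\|_6^2\le C\|z\|^2$. It remains to use
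$\|\nabla u\|_6\le C(\|z\|+\|\rho\|_6)$.
\end{proof}

We now regard $n$ and $u$ as given, and consider the linear equation
\begin{equation}\label{lin}
D_t\phi-\zeta=W,\qquad\zeta:=\mu n^{-1}\Delta\phi ,
\end{equation}
for a general source $W\in L^2_tH^1$. For initial values with $\phi\in L^6$
and $\nabla\phi\in H^1$, standard parabolic theory gives a unique solution with
$\nabla\phi\in C_tH^1\cap L^2_tH^2$. (Subtract the low frequencies of the
initial value to reduce to data in $H^2$.) Write
$[\phi]_s=\|\min(|k|,|k|^s)\wh\phi\|$. In the next proof we decompose the
initial value dyadically, a device used by Zhang \cite{Zh} for inhomogeneous
incompressible flows.

\begin{lem}\label{Lpar}
Solutions of \eqref{lin} satisfy
\begin{align}
\ddt\|\nabla\phi\|^2+c\|\zeta\|^2&\le Cm^2\|\nabla\phi\|^2+C\|W\|^2,\label{P1}\\
\ddt\int n|\zeta|^2+\mu\|\nabla\zeta\|^2&\le Cm^2\|\zeta\|^2+C\|\nabla W\|^2.\label{P2}
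\end{align}
Let $I\subset[0,T]$ be an interval of length at most $1$ with left endpoint
$t_0$. Let $\frac12<s\le1$, $3<\ell<6$, $\vartheta=\frac32-\frac3\ell$ and
$r\ge2$. Then
\begin{align}
\|\nabla\phi\|_{L^r(I;L^\ell)}&\le C\big([\phi(t_0)]_s+\|W\|_{L^2(I;L^2)}\big)
&&\text{if }\vartheta+1-\tfrac2r<s,\label{Pa}\\
\|\zeta\|_{L^1(I;L^\ell)}&\le C\Big([\phi(t_0)]_s+\int_I[W]_s\,dt\Big)
&&\text{if }\vartheta<s.\label{Pb}
\end{align}
\end{lem}

\begin{proof}
Testing \eqref{lin} with $-\Delta\phi$ gives \eqref{P1}. By the continuity
equation,
\[
nD_t\zeta=\partial_t(n\zeta)+\partial_j(u_jn\zeta)
=\mu\Delta(\zeta+W-u\cdot\nabla\phi)+\mu\,\partial_j(u_j\Delta\phi).
\]
Test with $\zeta$ and use
$\|\nabla(u\cdot\nabla\phi)\|+\|u\Delta\phi\|\le Cm\|\zeta\|$. This gives
\eqref{P2}.

Now let $W=0$. For $\lambda=1,2,4,\dots$, let $\phi_\lambda$ be the solution
whose initial value is the part of $\phi(t_0)$ with frequencies
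$\lambda\le|k|<2\lambda$. Then
$c_\lambda:=\|\phi_\lambda(t_0)\|\le C\lambda^{-s}[\phi(t_0)]_s$. Testing with
$n\phi_\lambda$ gives $\int_I\|\nabla\phi_\lambda\|^2\le Cc_\lambda^2$. Put
$\omega=1+\lambda^2(t-t_0)$, and multiply \eqref{P1} by $\omega$ and
\eqref{P2} by $\omega^2$. We find successively
\[
\sup_I\|\nabla\phi_\lambda\|^2+\int_I\omega\|\zeta_\lambda\|^2\le C\lambda^2c_\lambda^2,
\qquad
\sup_I\|\zeta_\lambda\|^2+\int_I\omega^2\|\nabla\zeta_\lambda\|^2\le C\lambda^4c_\lambda^2 .
\]
By \eqref{GN}, the norm $\|\nabla\phi_\lambda\|_\ell$ is at most
$C\lambda^\vartheta c_\lambda$ in $L^2(I)$ and at most
$C\lambda^{1+\vartheta}c_\lambda$ in $L^\infty(I)$. It is therefore at most
$C\lambda^{\vartheta+1-2/r}c_\lambda$ in $L^r(I)$. Similarly,
\[
\int_I\|\zeta_\lambda\|_\ell\le C\Big(\int_I\omega^{-1-\vartheta}\Big)^{1/2}
(\lambda c_\lambda)^{1-\vartheta}(\lambda^2c_\lambda)^{\vartheta}
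\le C\lambda^\vartheta c_\lambda .
\]
These bounds are summable in $\lambda$ under the respective conditions.

The frequencies $|k|<1$ of $\phi(t_0)$ have a gradient bounded in $H^1$ by
$C[\phi(t_0)]_s$. Their contribution is controlled directly by \eqref{P1} and
\eqref{P2}. This proves \eqref{Pa} and \eqref{Pb} for $W=0$.

Finally consider the solution with zero initial value and source $W$. By
\eqref{P1} and \eqref{GN}, its gradient is bounded in
$L^{2/\vartheta}(I;L^\ell)$ by $C\|W\|_{L^2(I;L^2)}$. The condition in
\eqref{Pa} implies $r<2/\vartheta$, so \eqref{Pa} follows. Estimate \eqref{Pb}
follows from the case $W=0$ by Duhamel's formula and Minkowski's inequality,
first for $W$ smooth in $x$ and then by density.
\end{proof}

\begin{lem}\label{Lm}
There is $r_1>2$ such that $\|m\|_{L^{r_1}(I_i)}\le C$ for all $i$. Moreover,
$[\tu(i)]_\beta\le C$ and $\int_0^Tm^2\le C\eps^\theta$.
\end{lem}

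\begin{proof}
By \eqref{hyp} and \eqref{CZ}, $[\tu(0)]_\beta\le C$. If $T>1$, then
\eqref{en} provides $t_1\in[0,1]$ with $\|\nabla u(t_1)\|\le C$. Lemma
\ref{LH} then gives $[\tu(i)]_\beta\le C\|\nabla\tu(i)\|\le C$ for $i\ge1$,
and
\[
\int_1^Tm^2\le C\int_1^T\|\nabla u\|\,\|\nabla u\|_6\le C\eps^{1/2}.
\]
Since $\beta>1/2$, we can choose $r>2$ and $\ell\in(3,6)$ satisfying the
condition in \eqref{Pa} with $s=\beta$. By \eqref{en} and \eqref{Dxi}, the
source in \eqref{eff} is bounded in $L^2(I_i;L^2)$. So \eqref{Pa} and
\eqref{CZ} give $\|\nabla u\|_{L^r(I_i;L^\ell)}\le C$.

We have $m\le C\|\nabla u\|^{\theta_1}\|\nabla u\|_\ell^{1-\theta_1}$, where
$\frac13=\frac{\theta_1}2+\frac{1-\theta_1}\ell$. Therefore
$\|m\|_{L^{r_1}(I_i)}\le C\eps^{\theta_1/2}$ with
$\frac1{r_1}=\frac{\theta_1}2+\frac{1-\theta_1}r<\frac12$. For $i=0$ this also
bounds $\int_{I_0}m^2$.
\end{proof}

\begin{lem}\label{Lkey}
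There are $\ell\in(3,6)$ and $\alpha\in(0,1)$ such that
$\gamma(t):=\|\nabla\tu(t)\|_{C^\alpha}$ (the full H\"older norm) satisfies,
for all $i$,
\begin{equation}\label{key}
\int_{I_i}\|z\|_\ell\le C,\qquad\int_{I_i}\gamma\le C\eps^\theta .
\end{equation}
Moreover, $y=\log n$ satisfies
\begin{equation}\label{ybd}
\|y(t)\|_\infty\le e^{-ct}\log K+C\eps^\theta .
\end{equation}
\end{lem}

\begin{proof}
The function $\varphi=e^{-|v|^2/8}f$ satisfies the equation of Lemma \ref{avg}
on $I_i$, with
\[
S=-nu\varphi,\qquad|h|\le C\big(|\nabla_vf|+(1+|u|)|f|+|u|\psi\big).
\]
By \eqref{gap} and \eqref{en}, $\nabla_vf$ is bounded in $L^2(I_i;L^2)$. Hence
$\sup\|\varphi\|$, $\|\varphi\|_{\HH^1}$ and $\|h\|_{\HH^0}$ are at most $C$.
Let $\delta_0=1-2/r_1$. By interpolation, $\varphi$ is bounded in
$L^{2/\delta_0}(I_i;L^2_xH^{\delta_0}_v)$. Lemma \ref{Lm} and H\"older's
inequality then give $\|S\|_{\HH^{\delta_0}}\le C$.

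The moments $a,b$ are averages of $\varphi$ against Schwartz functions. Lemma
\ref{avg} therefore gives $s\in(\frac12,\beta]$ such that
\[
\|(a,b)\|_{L^{r_1'}(I_i;H^s)}\le C,\qquad\frac1{r_1}+\frac1{r_1'}=1 .
\]
Multiplication by $u$ has norm at most $Cm$ on $L^2$ and on $H^1$, and thus on
$H^s$. With \eqref{Dxi} we obtain
\[
\int_{I_i}[W]_s\le C\int_{I_i}\big(\|b\|_{H^s}+m\|a\|_{H^s}+\|\nabla u\|+m\big)\le C .
\]
Choose $\ell\in(3,6)$ with $\frac32-\frac3\ell<s$. Applying \eqref{Pb} to
\eqref{eff} gives the first bound in \eqref{key}.

For $0<\alpha<1-3/\ell$, interpolation and \eqref{CZ} give
\[
\gamma\le C\big(\|\nabla\tu\|+\|\nabla\tu\|^{\theta_2}\|z\|_\ell^{1-\theta_2}\big)
\]
with some $\theta_2\in(0,1)$. Since $\int_{I_i}\|\nabla\tu\|\le C\eps^{1/2}$
by \eqref{en}, the second bound follows.

The continuity equation can be written as
\begin{equation}\label{yeq}
\mu D_ty+P(e^y)-P(1)=-G .
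\end{equation}
On the range allowed by \eqref{boot}, the function $y\mapsto P(e^y)$ has
derivative at least $c$. Integrating along the flow of $u$, we get
\[
\|y(t)\|_\infty\le e^{-ct}\log K+C\int_0^te^{-c(t-\tau)}\gamma(\tau)\,d\tau .
\]
By \eqref{key}, this gives \eqref{ybd}.
\end{proof}

\subsection{A priori estimates of higher order}
From now on $\eps$ is small, depending only on $K,\beta,\mu,P$. Put
$V(t)=\|\nabla u(t)\|_\infty$.

\begin{lem}\label{Llip}
For $0\le t'\le t\le T$ we have $\int_{t'}^tV\le C_0+C\eps^\theta(t-t')$.
\end{lem}

\begin{proof}
Let $\osc_g(r)=\sup_{|x-x'|\le r}|g(x)-g(x')|$ and
$[g]_D=\int_0^1\osc_g(r)\,dr/r$. A change of variable gives
\begin{equation}\label{dil}
\int_0^1\osc_g(re^L)\frac{dr}r\le[g]_D+2L\|g\|_\infty\qquad(L\ge0).
\end{equation}
The kernel of $\nabla^2\Delta^{-1}$ is a multiple of the Dirac mass plus a
kernel of size $|x|^{-3}$ with mean zero on spheres. Hence
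\begin{equation}\label{VD}
V\le C\big(\gamma+\|\rho\|+\|y\|_\infty+[y]_D\big).
\end{equation}
Two trajectories at distance at most $r$ at time $t$ are at distance at most
$r\exp\int_\tau^tV$ at time $\tau\le t$. Subtract the two corresponding copies
of \eqref{yeq} and use the monotonicity of $P$:
\[
\osc_{y(t)}(r)\le e^{-ct}\osc_{y(0)}\big(re^{\int_0^tV}\big)
+C\int_0^te^{-c(t-\tau)}\osc_{G(\tau)}\big(re^{\int_\tau^tV}\big)d\tau .
\]
Since $H^2\subset C^{1/2}$, we have $[y(0)]_D\le C_0$. By \eqref{dil},
\[
[y(t)]_D\le e^{-ct}\Big(C_0+C\int_0^tV\Big)
+C\int_0^te^{-c(t-\tau)}\gamma(\tau)\Big(1+\int_\tau^tV\Big)d\tau .
\]
Set $Y(t)=\int_0^te^{-c(t-\tau)/2}V(\tau)\,d\tau$. Then
$e^{-ct}\int_0^tV\le e^{-ct/2}Y$. By Fubini's theorem and \eqref{key}, the
last term above is at most $C\eps^\theta(1+Y)$. Inserting this in \eqref{VD}
and using \eqref{en} and \eqref{ybd}, we obtain
\begin{equation}\label{VY}
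V\le C\gamma+C\eps^\theta+C_0e^{-ct}+C(e^{-ct/2}+\eps^\theta)Y .
\end{equation}
We have $Y'+\frac c2Y=V$ and $Y(0)=0$. If $C\eps^\theta\le c/4$, Gronwall's
inequality and \eqref{key} give $Y\le C\eps^\theta+C_0e^{-ct/4}$. Substitute
this in \eqref{VY} and integrate.
\end{proof}

Consequently, if $\eps$ is small and $X\ge0$ satisfies $X'+cX\le CVX+h$ with
$h\ge0$, then
\begin{equation}\label{damp}
X(t)\le C_0e^{-ct/2}X(0)+C_0\int_0^te^{-c(t-\tau)/2}h(\tau)\,d\tau .
\end{equation}
The required smallness depends on $c$ and $C$, but not on $C_0$.

\begin{lem}\label{Lhigh}
We have $\sup_{[0,T]}\|U\|_{\mathcal H^2}^2+\int_0^T\mathcal D\le C_0$.
\end{lem}

\begin{proof}
In this proof, membership of a space on $(0,T)$ means that the norm is at most
$C_0$. Lemma \ref{LH} with $t_1=0$ gives $\nabla u\in L^\infty_tL^2$ and
$z\in L^2_tL^2$.

\emph{Step 1: $\nabla\rho$.} Differentiating \eqref{yeq} gives, for
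$2\le r\le6$,
\begin{equation}\label{gy}
\ddt\|\nabla y\|_r+c\|\nabla y\|_r\le CV\|\nabla y\|_r+C\|z\|_r .
\end{equation}
Take $r=2$ and $r=\ell$. By \eqref{damp} and \eqref{key},
$\nabla\rho\in L^\infty_t(L^2\cap L^\ell)\cap L^2_tL^2$.

\emph{Step 2: $\nabla f$.} We have $A\nabla^lf=\nabla^l(J+u\psi+uf)$. So, for
$l=1,2$, the kinetic equation gives
\begin{equation}\label{fl2}
\ddt\|\nabla^lf\|^2+c\|\nabla^lJ\|^2\le
C\big(\|[\nabla^l,\rho]J\|^2+\|\nabla^lu\|^2+\|\nabla^l(uf)\|^2\big).
\end{equation}
For $l=1$ we use $\|\nabla(uf)\|\le Cm\|\nabla f\|$ and
\[
\|[\nabla,\rho]J\|\le C\|\nabla\rho\|_\ell\|J\|^{1-3/\ell}\|\nabla J\|^{3/\ell}.
\]
Since $\ell>3$, Young's and Gronwall's inequalities and \eqref{en} give
$\nabla f\in L^\infty_tL^2$ and $\nabla J\in L^2_tL^2$.

\emph{Step 3: the fluid.} By Step 2 and \eqref{Dxi}, $\nabla W\in L^2_tL^2$.
Then \eqref{P2} gives $z\in L^\infty_tL^2\cap L^2_tH^1$. Next, \eqref{gy} with
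$r=6$ gives $\nabla\rho\in L^\infty_tL^6\cap L^2_tL^6$. Differentiating
\eqref{yeq} twice, we find
\[
\ddt\|\nabla^2y\|+c\|\nabla^2y\|\le CV\|\nabla^2y\|
+C\big(\|\nabla^2u\|_6+\|\nabla y\|_6\big)\|\nabla y\|_3+C\|\nabla^2G\| .
\]
Here
\[
\|\nabla^2u\|_6\le C(\|z\|_6+\|\nabla\rho\|_6),\qquad
\|\nabla^2G\|\le C\|\nabla(nz)\|\le C_0\|\nabla z\| .
\]
The source therefore lies in $L^2_t$, and \eqref{damp} gives
$\nabla\rho\in L^\infty_tH^1\cap L^2_tH^1$. From $\mu\Delta u=nz+\nabla\p$ we
deduce $u\in L^\infty_tH^2$ and $\nabla u\in L^2_tH^2$.

\emph{Step 4: $\nabla^2f$.} In \eqref{fl2} with $l=2$ we use
\begin{gather*}
\|[\nabla^2,\rho]J\|\le C\|\nabla^2\rho\|\,\|\nabla J\|^{\frac12}\|\nabla^2J\|^{\frac12},\\
\|\nabla^2(uf)\|\le Cm\|\nabla^2f\|+C\|\nabla^2u\|_3\|\nabla f\| .
\end{gather*}
This gives $f\in L^\infty_tH^2$ and $J\in L^2_tH^2$. It follows that
$A\nabla f=\nabla(J+u\psi+uf)\in L^2_tH^1$.

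\emph{Step 5: $\nabla a$.} For $l=0,1$, the equations \eqref{mom} yield
\[
\ddt\int\nabla^lb\cdot\nabla^l\nabla a+\frac12\|\nabla^l\nabla a\|^2
\le C\big(\|\nabla^{l+1}(b,\Gamma)\|^2+\|\nabla^l(nw)\|^2\big).
\]
The right side is in $L^1_t$ by \eqref{micro} and Step 4. So
$\nabla a\in L^2_tH^1$, and \eqref{gap} gives $\nabla f\in L^2_tH^1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Lemma \ref{loc} gives a unique strong solution with $F\ge0$ on a maximal
interval $[0,T^*)$. Condition \eqref{boot} holds for small $T$. Choose
$\eps_0=\eps_0(K,\beta,\mu,P)$ small. Whenever \eqref{boot} holds, Lemma
\ref{Lm} and \eqref{ybd} improve it to
\[
\frac2{3K}\le n\le\frac{3K}2,\qquad\int_0^Tm^2\le\frac12 .
\]
By continuity, \eqref{boot} holds for every $T<T^*$. Lemma \ref{Lhigh} bounds
$\|U\|_{\mathcal H^2}$ on $[0,T^*)$, so $T^*=\infty$ by Lemma \ref{loc}, and
\eqref{unif} holds. \qed

\medskip
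The sources in the estimates of $\|\nabla y\|$ and $\|\nabla^2y\|$ lie in
$L^2(0,\infty)$. Hence \eqref{damp} also shows that
\begin{equation}\label{del}
\delta(t):=\|\rho(t)\|_3+\|\nabla\rho(t)\|_{H^1}\to0\quad\text{as }t\to\infty .
\end{equation}

\section{Time-decay rates of strong solutions}

In this section constants may depend on the solution, but not on $t$ or $k$.

\subsection{The linearized system}
Consider, with $J_0=Af-u\psi$, the system
\begin{equation}\label{L}
\left\{\begin{aligned}
&\partial_tf+v\cdot\nabla f+A^*\cdot J_0=A^*\cdot N_1,\\
&\partial_t\rho+\dv u=N_2,\\
&\partial_tu+P'(1)\nabla\rho-\mu\Delta u-(b-u)=N_3-\langle N_1,\psi\rangle .
\end{aligned}\right.
\end{equation}
We use a Lyapunov functional of the kind found in \cite{CDM,LNWu}. The new
point is that $N_1$ is arbitrary: no condition is imposed on its moments.

\begin{lem}\label{LF}
There is a quadratic form $\mathcal E_k(\wh U)$, comparable to $|\wh U|^2$
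uniformly in $k$, such that
\[
\partial_t\mathcal E_k+c\mathcal D_k\le C|\wh N_1|_v^2
+C\frac{|\wh N_2|^2+|\wh N_3|^2}{1+|k|^2}
+\operatorname{Re}\big(P'(1)\wh N_2\overline{\wh\rho}+\wh N_3\cdot\overline{\wh u}\big),
\]
where
$\mathcal D_k=|\wh J_0|_v^2+|k|^2|\wh u|^2+\frac{|k|^2}{1+|k|^2}|\wh U|^2$.
\end{lem}

\begin{proof}
Let $\mathcal E^0=\frac12(|\wh f|_v^2+P'(1)|\wh\rho|^2+|\wh u|^2)$. The two
terms containing $N_1$ combine, and we get
\[
\partial_t\mathcal E^0+|\wh J_0|_v^2+\mu|k|^2|\wh u|^2
=\operatorname{Re}\big(\langle\wh N_1,\overline{\wh J_0}\rangle
+P'(1)\wh N_2\overline{\wh\rho}+\wh N_3\cdot\overline{\wh u}\big).
\]
The moments satisfy $\partial_ta+\dv b=0$ and
$\partial_tb+\nabla a+\dv\Gamma=u-b+\langle N_1,\psi\rangle$. Put
$X=\operatorname{Re}(\wh b\cdot\overline{ik\wh a}+\wh u\cdot\overline{ik\wh\rho})$.
By \eqref{micro} and Young's inequality,
\[
\partial_tX+c|k|^2(|\wh a|^2+|\wh\rho|^2)\le
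C(1+|k|^2)\big(|\wh J_0|_v^2+|k|^2|\wh u|^2\big)
+C\big(|\wh N_1|_v^2+|\wh N_2|^2+|\wh N_3|^2\big).
\]
Take $\mathcal E_k=\mathcal E^0+\tau_0X/(1+|k|^2)$ with $\tau_0>0$ small, and
use $|\wh f|_v\le C(|\wh a|+|\wh u|+|\wh J_0|_v)$.
\end{proof}

\subsection{Upper bounds}

\begin{lem}\label{Ltop}
For all $t\ge0$,
\begin{equation}\label{top}
\|\nabla^2U(t)\|^2\le C(1+t)^{-4}\Big(1+\int_0^t(1+\tau)\|U(\tau)\|^2d\tau\Big).
\end{equation}
\end{lem}

\begin{proof}
The solution satisfies \eqref{L} with
\begin{gather*}
N_1=uf-\rho J,\qquad N_2=-\dv(\rho u),\\
N_3=-u\cdot\nabla u-\Big(\frac{P'(n)}n-P'(1)\Big)\nabla\rho
-\frac{\mu\rho}n\Delta u-\rho w .
\end{gather*}
Let $E=\int|k|^4\mathcal E_k\,dk$ and $D=\int|k|^4\mathcal D_k\,dk$. Then $E$
is comparable to $\|\nabla^2U\|^2$, and
$D\ge\|\nabla^2J_0\|^2+\|\nabla^3u\|^2$. Lemma \ref{LF} gives
\[
E'+cD\le C\big(\|\nabla^2N_1\|^2+\|\nabla(N_2,N_3)\|^2\big)
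+P'(1)\int\Delta N_2\,\Delta\rho .
\]
By \eqref{prod}, $\|\nabla^2(uf)\|+\|\nabla N_2\|\le C(\mathcal DE)^{1/2}$. The
gradients of the first two terms of $N_3$ obey the same bound. In particular
$\|\nabla^2J\|\le D^{1/2}+C(\mathcal DE)^{1/2}$. The other terms satisfy
\begin{align*}
\|\nabla^2(\rho J)\|&\le C\delta\|\nabla^2J\|+C\|\nabla J\|_{H^1}\|\nabla^2\rho\|,\\
\|\nabla(\rho w)\|&\le\|\rho\|_3\|\nabla w\|_6+\|w\|_3\|\nabla\rho\|_6,\\
\|\nabla(\rho n^{-1}\Delta u)\|&\le C\delta\|\nabla^3u\| .
\end{align*}
Each is at most $C\delta D^{1/2}+C(\mathcal DE)^{1/2}$.

In the last integral, we integrate by parts in the term
$u\cdot\nabla\Delta\rho\,\Delta\rho$. We also split $\rho=\rho^L+\rho^H$ into
the frequencies $|k|\le1$ and $|k|>1$, and note that
$\|\nabla^2\rho^H\|+\|\nabla^2\rho^L\|_6\le CD^{1/2}$. This gives
\begin{align*}
\Big|\int\Delta N_2\,\Delta\rho\Big|
&\le C\big(\|\nabla u\|_\infty\|\nabla^2\rho^H\|+\|\nabla u\|_3\|\nabla^2\rho^L\|_6
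+\|\nabla\rho\|_{H^1}\|\nabla^3u\|\big)\|\nabla^2\rho\|\\
&\le C(\mathcal DED)^{1/2}.
\end{align*}
By \eqref{del}, there is $T_0$ such that $E'+cD\le C\mathcal DE$ for
$t\ge T_0$.

For $0<r\le1$ we have $D\ge cr^2(E-Cr^4\|U\|^2)$. Take $r^2=R/t$ with $R$
large, and enlarge $T_0$ so that $T_0\ge R$. Then
\[
(t^4E)'\le C\mathcal D\,t^4E+Ct\|U\|^2\qquad(t\ge T_0).
\]
Since $\mathcal D\in L^1(0,\infty)$, Gronwall's inequality and \eqref{unif}
give \eqref{top}.
\end{proof}

At low frequencies we use the momentum $j=nu$. The triple $\bar U=(f,\rho,j)$
also solves \eqref{L}. Now $J_0$ is replaced by $\bar J_0=Af-j\psi$, and
\begin{gather*}
N_1=uf-\rho J-\rho u\psi,\qquad N_2=0,\qquad N_3=\dv\mathcal S,\\
\mathcal S=-nu\otimes u-(\p-P'(1)\rho)I-\mu\nabla(\rho u).
\end{gather*}
For $|k|\le1$ we have $|\wh N_1|_v+|\wh{\mathcal S}|\le C\mathcal N$, where
$\mathcal N=\|U\|(\|U\|+\|J\|)$. Let $\bar{\mathcal E}_k$ be the functional of
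Lemma \ref{LF} for $\bar U$. We obtain
\begin{equation}\label{low}
\partial_t\bar{\mathcal E}_k+c\big(|k|^2\bar{\mathcal E}_k
+|\wh{\bar J}_0|_v^2\big)\le C\mathcal N^2\qquad(|k|\le1).
\end{equation}
Since $\|U-\bar U\|=\|\rho u\|\le C\delta\|U\|$, we have for large $t$ and all
$0<r\le1$
\begin{equation}\label{split}
\|U(t)\|^2\le C\int_{|k|\le r}\bar{\mathcal E}_k(t)\,dk+Cr^{-4}\|\nabla^2U(t)\|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}\,(i)]
By \eqref{unif} and \eqref{top}, $\int_0^t\mathcal N^2\le C(1+t)$ and
$\|\nabla^2U\|^2\le Ct^{-2}$. Take $r=t^{-2/5}$ in \eqref{split}. By
\eqref{low},
\[
\|U(t)\|^2\le C\int_{|k|\le r}\bar{\mathcal E}_k(0)\,dk+Ct^{-1/5}+Ct^{-2/5}\to0 .
\]
Now \eqref{top} gives $t\|\nabla^2U\|\to0$. The case $l=1$ follows by
interpolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,(ii)]
The assertion on $\mathcal Z_q$ follows from the Hausdorff--Young and H\"older
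inequalities. Put
\[
\mathcal M(t)=\sup_{\tau\le t}(1+\tau)^\sigma\|U(\tau)\|^2,\qquad
e(T_1)=\sup_{t\ge T_1}\int_t^{t+1}\big(\|U\|^2+\|J\|^2\big).
\]
By (i) and \eqref{unif}, $e(T_1)\to0$ as $T_1\to\infty$. For
$0<\sigma\le\frac32$,
\[
\int_0^t(1+t-\tau)^{-3/2}(1+\tau)^{-\sigma}d\tau\le C(1+t)^{-\sigma}.
\]
Summing over unit intervals, we deduce that
\begin{equation}\label{duh}
\int_{T_1}^t(1+t-\tau)^{-3/2}\mathcal N^2\,d\tau\le Ce(T_1)\mathcal M(t)(1+t)^{-\sigma}.
\end{equation}
The function $\wh{\rho_0u_0}$ is bounded, so $\bar U(0)$ satisfies the same
low-frequency assumption as $U_0$. Hence
$\int_{|k|\le1}e^{-c|k|^2t}\bar{\mathcal E}_k(0)\,dk\le C(1+t)^{-\sigma}$.
Integrate \eqref{low}, and use \eqref{split} with $r=1$, \eqref{top} and
\eqref{duh}. For large $T_1$ and $t\ge T_1$ we find
\[
(1+t)^\sigma\|U(t)\|^2\le C(T_1)+C\big(e(T_1)+T_1^{-2}\big)\mathcal M(t),
\]
where the last constant $C$ does not depend on $T_1$. Fixing $T_1$ large shows
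that $\mathcal M$ is bounded. Then \eqref{top} gives the case $l=2$, and
interpolation gives $l=1$. The $\mathcal Z_p$-bound follows from
\[
\|U\|_{\mathcal Z_p}\le C\|U\|^{1-\vartheta}\|\nabla^2U\|^\vartheta,\qquad
\vartheta=\frac34-\frac3{2p}.
\]

For the last estimate, \eqref{mom} and \eqref{sys} give
\[
\partial_t(b-u)+(1+n)(b-u)=(1+n)au-\nabla a-\dv\Gamma+u\cdot\nabla u-z .
\]
The right side has $L^2$-norm at most $C\|\nabla U\|_{H^1}$. Test the kinetic
equation with $f^\perp$, and use $\langle\psi,Af^\perp\rangle=0$ and
\eqref{gap}. This gives
\[
\ddt\|f^\perp\|^2+c\|f^\perp\|^2\le C\big(\|\nabla b\|^2+\|\nabla a\|^2+\|uf\|^2\big)
\le C\|\nabla U\|_{H^1}^2 .
\]
So $b-u$ and $f^\perp$ obey the decay bound of $\|\nabla U\|_{H^1}$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem \ref{T2}\,(iii)]
The upper bounds are (ii) with $\sigma=3/2$. In particular
$\mathcal N\in L^2(0,\infty)$. Since $\bar{\mathcal E}_k(0)$ is bounded in $k$,
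\eqref{low} gives
\begin{equation}\label{lowb}
\sup_t\bar{\mathcal E}_k+\int_0^\infty\big(|\wh{\bar J}_0|_v^2+|k|^2|\wh j|^2\big)dt\le C
\qquad(|k|\le1).
\end{equation}
The conserved densities $Q=(a,\rho,b+j)$ satisfy
\begin{gather*}
\partial_ta+\tfrac12\dv(b+j)=-\tfrac12\dv(b-j),\qquad
\partial_t\rho+\tfrac12\dv(b+j)=\tfrac12\dv(b-j),\\
\partial_t(b+j)+\nabla(a+P'(1)\rho)=\dv(\mathcal S+\mu\nabla j-\Gamma).
\end{gather*}
The homogeneous system preserves
$|\wh Q|_*^2=|\wh a|^2+P'(1)|\wh\rho|^2+\frac12|\wh b+\wh j|^2$ for each $k$.
By \eqref{micro}, the Fourier transforms of the right sides are bounded by
$C|k|(|\wh{\bar J}_0|_v+|k||\wh j|+\mathcal N)$. So \eqref{lowb} and the
Cauchy--Schwarz inequality in time give, for $|k|\le1$,
\begin{equation}\label{cons}
\big||\wh Q(t,k)|_*-|\wh Q(0,k)|_*\big|
+\big|(\wh a-\wh\rho)(t,k)-(\wh a-\wh\rho)(0,k)\big|\le C|k|\sqrt t .
\end{equation}
Moreover, $\wh Q(0,\cdot)$ is continuous and $\wh Q(0,0)=Q_0$.

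Suppose that $Q_0\ne0$. For some $\kappa_0>0$ and all large $t$, \eqref{cons}
gives $|\wh Q(t,k)|\ge c$ on the ball $|k|\le\kappa_0t^{-1/2}$. We also have
$|\wh Q|\le C(|\wh U|+\|U\|^2)$ and $\|U\|\to0$. Hence $|\wh U|\ge c$ on this
ball for large $t$, and $\|\nabla^lU\|^2\ge ct^{-3/2-l}$.

Suppose that $\int(a_0-\rho_0)\ne0$. Take an even Schwartz function $\chi$
with $\chi(0)=1$, such that $\wh\chi\ge0$ is supported in the unit ball. Put
$L=\sqrt t/\kappa_0$. Then $\int(a-\rho)\chi(x/L)\,dx$ is an average of
$\wh a-\wh\rho$ over $|k|\le1/L$. By \eqref{cons}, its modulus is at least $c$
when $\kappa_0$ is small and $t$ is large. H\"older's inequality gives
\[
cL^{-3(1-1/p)}\le\|a-\rho\|_p\le C\|U\|_{\mathcal Z_p}.
\]

Finally suppose that $Q_0=0$. By \eqref{micro},
$\bar{\mathcal E}_k\le C(|\wh Q|^2+|\wh{\bar J}_0|_v^2)$. Integrate \eqref{low}
from $\tau$ to $2T_1$, and average over $\tau\in[T_1,2T_1]$. Using
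\eqref{lowb} and \eqref{cons}, we get
\[
\limsup_{k\to0}\bar{\mathcal E}_k(2T_1)\le\frac C{T_1}+C\int_{T_1}^\infty\mathcal N^2 .
\]
Now integrate \eqref{low} from $2T_1$ to $t$. With \eqref{split}, \eqref{duh}
and the bound on $\nabla^2U$, this gives
\[
\limsup_{t\to\infty}t^{3/2}\|U(t)\|^2\le
C\Big(\frac1{T_1}+\int_{T_1}^\infty\mathcal N^2+e(T_1)\Big).
\]
The right side tends to $0$ as $T_1\to\infty$, which is the case $l=0$. The
cases $l=2$ and $l=1$ follow from \eqref{top} and interpolation.
\end{proof}

\section{The case of discontinuous data}

\begin{proof}[Proof of Theorem \ref{T3}]
Mollify $U_0$ in $x$ with a nonnegative kernel. The resulting data
$U_0^\nu\in\mathcal H^2$ satisfy \eqref{hyp} and converge to $U_0$ in $L^2$.
The entropy density is continuous and bounded by a multiple of the square of
the perturbation, so $\mathsf E(U_0^\nu)\to\mathsf E(U_0)<\eps_0$. For large
$\nu$, Theorem \ref{T1} gives global solutions $U^\nu$, and the estimates of
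Section 3.1 are uniform in $\nu$. We pass to a subsequence along which
$U^\nu\rightharpoonup U$, and denote other weak limits by a bar.

By \eqref{en} and \eqref{key}, $u^\nu$ is locally bounded in $L^2_tH^1$, and
$\partial_tu^\nu=z^\nu+w^\nu-u^\nu\cdot\nabla u^\nu$ is locally bounded in
$L^1_tL^2$. By the Aubin--Lions--Simon lemma, $u^\nu\to u$ in $L^2_{\rm loc}$.
The continuity equation gives $n^\nu\to n$ in $C_tH^{-1}_{\rm loc}$. By Lemma
\ref{LH} and \eqref{en}, $G^\nu$ is bounded in
$L^2_{\rm loc}((0,\infty);H^1)$. Hence $\overline{nG}=n\overline G$. Since $P$
is increasing,
\[
\mu\big(\overline{n\dv u}-n\dv u\big)=\overline{n\p}-n\overline{\p}\ge0 .
\]

We conclude by the argument of Lions \cite{Li}. Let $\Phi(n)=n\log n-n+1$. The
identity $\partial_t\Phi(n)+\dv(\Phi(n)u)+\rho\dv u=0$ holds for each $U^\nu$.
It also holds for the limit, because a bounded solution of the continuity
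equation with $u\in L^2_tH^1$ is renormalized \cite{DL}. Thus
$d=\overline{\Phi(n)}-\Phi(n)\ge0$ satisfies
\[
\partial_td+\dv(du)\le0,\qquad d|_{t=0}=0,\qquad d\in L^\infty_t(L^1\cap L^\infty).
\]
Integrating in $x$ gives $d=0$. By strict convexity, $n^\nu\to n$ in
$L^p_{\rm loc}$ for every $p<\infty$.

It follows that $P(n^\nu)$, $n^\nu$ and $n^\nu u^\nu$ converge strongly in
$L^2_{\rm loc}$. Meanwhile $f^\nu$, $Af^\nu$, $a^\nu$ and $b^\nu$ converge
weakly in $L^2_{\rm loc}$. We can therefore pass to the limit in every term of
the weak formulation. The stated bounds follow by lower semicontinuity.
\end{proof}

\appendix
\section{Local existence}

\begin{lem}\label{loc}
Let $U_0\in\mathcal H^2$, $\inf n_0>0$ and $F_0\ge0$. Then \eqref{sys} has a
unique strong solution on an interval $[0,T]$, where $T>0$ depends only on
$\mu$, $P$, an upper bound for $\|U_0\|_{\mathcal H^2}$ and a positive lower
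bound for $n_0$. Moreover $F\ge0$.
\end{lem}

\begin{proof}
We use the usual iteration. Let $\bar u$ lie in the closed ball of radius $R$
of $L^\infty(0,T;H^2)\cap L^2(0,T;H^3)$.

First solve the continuity equation with velocity $\bar u$. For $T\le T(R)$
this gives $\rho\in C_tH^2$ with $\|\rho\|_{H^2}\le2\|\rho_0\|_{H^2}+1$ and
$n\ge\frac12\inf n_0$.

Next solve the linear kinetic equation with coefficients $n,\bar u$. Projection
on finitely many Hermite functions in $v$ gives symmetric hyperbolic systems.
For $l=1,2$ we have
\[
\|[\nabla^l,\rho]Af\|\le C\|\rho\|_{H^2}\|Af\|^{1/4}\|Af\|_{H^2}^{3/4}.
\]
So, for a large constant $\Lambda$, the approximations satisfy
\[
\ddt\big(\Lambda\|f\|^2+\|f\|_{H^2}^2\big)+c\|Af\|_{H^2}^2\le C(R)(1+\|f\|_{H^2}^2).
\]
We obtain a unique solution with $f\in L^\infty_tH^2$ and $Af\in L^2_tH^2$.
The energy estimate for differences of its mollifications in $x$ shows that
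$f\in C_tH^2$. The function $g=\psi+f$ solves
$\partial_tg+v\cdot\nabla g+nA^*\cdot(Ag-\bar ug)=0$, and its negative part
satisfies $g_-\le|f|$. Testing with $g_-$ gives
$\ddt\|g_-\|^2\le C\|\bar u\|_\infty^2\|g_-\|^2$. Hence $F\ge0$.

Finally solve
\[
n\partial_tu-\mu\Delta u=h:=-n\bar u\cdot\nabla\bar u-\nabla P(n)+n(b-\bar u-a\bar u),
\qquad u(0)=u_0 .
\]
We have $\|h\|_{L^2H^1}\le C(R)\sqrt T$, and $u\in C_tH^2$ satisfies
\[
\|u\|_{L^\infty H^2\cap L^2H^3}\le C_1\big(\|u_0\|_{H^2}+\|h\|_{L^2H^1}\big)
\]
with $C_1$ independent of $R$. So $\bar u\mapsto u$ preserves the ball when $R$
is large and $T$ is small.

Denote differences of two iterates by a prime, and let $d$ be the norm of
$\bar u'$ in $L^\infty L^2\cap L^2H^1$. The $L^2$ energy estimates give
successively
\begin{align*}
\|\rho'\|_{L^\infty L^2}&\le C(R)\sqrt T\,d,\\
\|f'\|_{L^\infty L^2}&\le C(R)\big(\|\rho'\|_{L^\infty L^2}\|J\|_{L^2L^\infty}
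+\sqrt T\,d\big)\le C(R)\sqrt T\,d,\\
\|u'\|_{L^\infty L^2\cap L^2H^1}&\le C(R)\big(\|\rho'\|_{L^\infty L^2}
\|\partial_tu\|_{L^2L^3}+\|h'\|_{L^2H^{-1}}\big)\le C(R)\sqrt T\,d .
\end{align*}
The ball is complete for this weaker norm. For small $T$ the map is a
contraction, which gives existence and uniqueness.
\end{proof}

\end{document}
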